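\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=30truemm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{conventions}{Conventions}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\FF}{\mathbb F}
\newcommand{\ploc}{\pi_1^{\mathrm{loc}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Local fundamental groups in large characteristic]{Local fundamental groups of surface singularities in large characteristic}
\author{Claude}
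\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental group of a good reduction of a smooth projective variety is a quotient of the fundamental group in characteristic zero. We show that the corresponding statement for local fundamental groups of normal surface singularities is false, even for rational singularities and even after discarding finitely many primes. For example, the reductions of $xy(x+y+z^3)+z^7=0$ modulo a set of primes of density $2/3$ have Galois covers, \'etale outside the origin, whose groups are not quotients of the fundamental group of the link. We also give singularities over $\mathbb Q$ which acquire wildly ramified covers modulo a set of primes of density arbitrarily close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to study fundamental groups in characteristic $p$ is to compare them with characteristic zero.
In \cite[Expos\'e X]{SGA1}, Grothendieck proved that the fundamental group of a good reduction of a smooth projective variety is a quotient of the profinite completion of the topological fundamental group.
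For a normal surface singularity, the groups to be compared are the \'etale fundamental group $\ploc$ of the punctured spectrum and the fundamental group of the link.
In \cite{GM}, Grothendieck and Murre studied the tamely ramified covers of the punctured spectrum by means of a resolution (see also \cite{CS}).
In \cite{Ar}, Artin found wildly ramified covers of rational double points in characteristics $2$, $3$ and $5$.
Wild covers exist in every characteristic (see for example \cite{LoS}), but the equations of those singularities depend on $p$.

In \cite[Section 5]{CRST}, Carvajal-Rojas, Schwede and Tucker raised the problem of reducing the local fundamental group of a fixed singularity modulo large primes.
In \cite[Section 4]{BGO}, Bhatt, Gabber and Olsson proved that the maximal prime-to-$p$ quotients in characteristic zero and in characteristic $p$ agree for almost all $p$.
We formulate what remains of the comparison as follows.

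\begin{quest}\label{question}
Let $X$ be a normal surface singularity defined over $\mathbb Q$, with link $M$, and let $X_k$ be its reduction to an algebraically closed field $k$ of characteristic $p$.
Do the following hold for all sufficiently large $p$?
\begin{enumerate}
\item $\ploc(X_k)$ is a quotient of the profinite completion of $\pi_1(M)$.
\item Every finite \'etale cover of the punctured spectrum of $X_k$ is tamely ramified along the exceptional curves of a resolution.
\end{enumerate}
\end{quest}

Both statements hold if $X$ is log terminal, by \cite[Theorem A]{CRST} and the result of \cite{BGO} just quoted.
We show that both are false in general.

\begin{thm}\label{main1}
For $c=0,1$, let $X_c$ be the singularity
\[ xy(x+y+cz^3)+z^7=0. \]
The two singularities have the same link $M$.
Assume that $p\ge 17$ and $p\not\equiv\pm1 \pmod 7$.
Then $\ploc(X_{1,k})$ has a finite quotient which is a quotient neither of $\pi_1(M)$ nor of $\ploc(X_{0,k})$.
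If $p\equiv\pm2\pmod 7$, then $\PSL_2(\FF_p)$ is such a quotient.
\end{thm}

Thus Artin's observation that the local fundamental group varies among singularities of the same type is not confined to small characteristics.
Nor can ``log terminal'' be replaced by ``rational'' in the positive answer above.

\begin{thm}\label{main2}
There is a rational surface singularity $X$ over $\mathbb Q$, with link $M$, such that for every $p>105$ with $p\equiv\pm5\pmod{13}$, one of $\PSL_2(\FF_p)$ and $\PGL_2(\FF_p)$ is a quotient of $\ploc(X_k)$, while neither is a quotient of $\pi_1(M)$.
\end{thm}

Tameness can fail for a still larger set of primes.

\begin{thm}\label{main3}
For every $\varepsilon>0$ there is a prime $d\equiv2\pmod 3$ with the following property.
For a set of primes $p$ of density greater than $1-\varepsilon$, the punctured spectrum of
\[ k[[x,y,z]]/\bigl(x^d+y^d+z^d+(xyz)^{(d+1)/3}\bigr) \]
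has a finite \'etale cover which is wildly ramified along the exceptional curve of the minimal resolution.
\end{thm}

Our covers come from vector bundles on the punctured spectrum which are isomorphic to one of their Frobenius pull-backs.
We start with the syzygy bundles of $(x^a,y^a,z^a)$ on a Fermat curve.
Their behavior under Frobenius is known from the work of Han \cite{Han}, Brenner \cite{Br}, Brenner--Kaid \cite{BK} and Brinkmann--Kaid \cite{BrK}: for some congruence classes of $p$ they are periodic up to twist, and for others they become unstable.
We use the unstable case.
On a suitable deformation of the cone over the curve, the destabilizing subbundle does not extend to a neighborhood of the exceptional curve.
An elementary modification as in Langton \cite{La} (see \cite{ChS} for modifications on a blow-up) then turns the pull-back into a semistable syzygy bundle again.
This restores periodicity on the punctured spectrum, and the instability on the curve forces the resulting cover to be wild.

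Section 2 collects the facts on covers and vector bundles that we need.
Section 3 treats syzygy bundles on Fermat curves.
The wild covers are constructed in Section 4 and compared with the covers of the link in Section 5.
The three theorems are deduced in Section 6.

\begin{conventions}
The letter $k$ always denotes an algebraically closed field of characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism.
A singularity $X$ over $\mathbb Q$ is spread out over a localization of $\mathbb Z$, and $X_k$ is the spectrum of the completed local ring of its reduction.
We omit base points.
Representations and finite quotients of profinite groups are continuous.
\end{conventions}

\section{Preliminaries}

In this section $R=k[[x,y,z]]/(f)$, where the initial form of $f$ has degree $d\ge3$ and defines a smooth plane curve $C$.
Then $R$ is normal, and the blow-up $Y\to\Spec R$ of the maximal ideal $\mathfrak m$ is a resolution with exceptional curve $C$.
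Put $U=Y\setminus C$, so that $\ploc(R)=\pi_1(U)$.

We write $\cO_Y(1)=\mathfrak m\cO_Y=\cO_Y(-C)$.
For a vector bundle $\cE$ on $Y$ and $j\ge0$, we regard $\cE(j)$ as a subsheaf of $\cE$.
A \emph{twist} of a bundle on $Y$ or on $C$ is its tensor product with some $\cO(j)$.
We put $\deg\cE=\deg(\cE|_C)$. In particular $\deg\cO_Y(1)=d$.

\subsection{Frobenius periodic bundles}
We first recall how representations are obtained from vector bundles.
Let $q=p^e$.
A representation $\rho$ of $\pi_1(U)$ on a finite-dimensional $\FF_q$-vector space is an \'etale sheaf on $U$, and it defines a vector bundle $V_\rho=\rho\otimes_{\FF_q}\cO_U$.

\begin{thm}[{\cite[Proposition 4.1.1]{Ka}; see also \cite{LS}}]\label{katz}
The functor $\rho\mapsto V_\rho$ is an equivalence from the category of such representations to the category of vector bundles $V$ on $U$ with an isomorphism $F^{e*}V\cong V$.
\end{thm}

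\begin{lem}\label{bundle determines}
If $V_\rho\cong V_{\rho'}$ as vector bundles, then $\rho\otimes k\cong\rho'\otimes k$.
\end{lem}

\begin{proof}
Take a connected Galois cover $U'\to U$, with group $G$, which trivializes $\rho$ and $\rho'$.
The ring $R'=H^0(U',\cO_{U'})$ is the normalization of $R$ in $U'$, so it is local with residue field $k$.
The given isomorphism induces a $G$-equivariant isomorphism $\rho\otimes R'\cong\rho'\otimes R'$.
Reduce it modulo the maximal ideal of $R'$.
\end{proof}

\subsection{Tame covers}
Here we give a necessary condition for a bundle to be trivialized by a tame cover.
A connected Galois \'etale cover $U'\to U$ is \emph{tame} if, over the generic point of $C$, the ramification indices are prime to $p$ and the residue field extensions are separable.
Otherwise it is \emph{wild}, and then $p$ divides its degree.

\begin{lem}\label{abhyankar}
Let $U'\to U$ be tame, let $\psi:Y'\to Y$ be the normalization of $Y$ in $U'$, and put $C'=\psi^{-1}(C)_{\mathrm{red}}$.
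Then $Y'$ is regular, $C'$ is irreducible and \'etale over $C$, and $(C')^2<0$.
\end{lem}

\begin{proof}
By Abhyankar's lemma \cite[Expos\'e XIII, Section 5]{SGA1}, \'etale locally on $Y$ the map $\psi$ is a disjoint union of covers obtained by extracting a root, of order prime to $p$, of an equation of $C$.
Hence $Y'$ is regular and $C'\to C$ is \'etale.
Since $C'$ is the exceptional set of a resolution of the normal local ring $H^0(U',\cO_{U'})$, it is connected and has negative self-intersection.
\end{proof}

The next proof is the uniqueness argument of \cite{La}, applied on $Y'$.

\begin{lem}\label{tame semistable}
Let $\cE$ be a bundle of rank two on $Y$ such that $\cE|_C$ is semistable.
If $\cE|_U$ becomes trivial on a tame cover, then $F^*(\cE|_C)$ is semistable.
\end{lem}

\begin{proof}
Use the notation of Lemma \ref{abhyankar}.
For a suitable $j$, a trivialization over $U'$ extends to a map
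\[ g:\cO_{Y'}^{\oplus2}\to\mathcal G:=\psi^*\cE\otimes\cO_{Y'}(jC') \]
whose restriction to $C'$ is not zero.
The bundle $\mathcal G|_{C'}$ is semistable because $C'\to C$ is \'etale.
It has a non-zero section, so its degree is non-negative.
On the other hand, the divisor of $\det g$ is $mC'$ with $m\ge0$, so this degree is $m(C')^2$.
Therefore $m=0$ and $g$ is an isomorphism.
Thus the pull-back of $\cE|_C$ to $C'$ is a direct sum of two copies of a line bundle.
The same holds for $F^*(\cE|_C)$, which is therefore semistable.
\end{proof}

\subsection{Bundles on the resolution}
We need two facts about bundles on the infinitesimal neighborhoods of $C$.

\begin{lem}\label{determinacy}
Let $\cE_1,\cE_2$ be bundles on $Y$ such that $E=\cE_1|_C$ is semistable.
If $\cE_1|_{mC}\cong\cE_2|_{mC}$ for some $m>d-3$, then $\cE_1\cong\cE_2$.
\end{lem}

\begin{proof}
The obstruction to extending a homomorphism from $jC$ to $(j+1)C$ lies in $H^1(C,\mathcal End(E)(j))$.
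This space is dual to $\operatorname{Hom}(E,E(d-3-j))$, which is zero for $j\ge m$.
By the theorem on formal functions, the given isomorphism extends to a map $\cE_1\to\cE_2$.
This map is an isomorphism, since all closed points of $Y$ lie on $C$.
\end{proof}

\begin{defn}
Let $\cE$ be a bundle of rank two on $Y$, and let $\kappa\ge1$.
The inverse image $\cE'\subset\cE$ of a line subbundle of $\cE|_{\kappa C}$ is called a \emph{$\kappa$-modification} of $\cE$.
\end{defn}

If $h$ is a local equation of $C$, then $\cE'$ has a local basis $\sigma,h^\kappa\tau$ for some local basis $\sigma,\tau$ of $\cE$.
Hence $\cE'$ is locally free, $\cE(\kappa)\subset\cE'$, and $\deg\cE'=\deg\cE+\kappa d$.

For a section $\sigma$ of $\cE|_{\kappa C}$, choose local lifts $\sigma_\mu$ to $\cE$.
The cocycle $\sigma_\mu-\sigma_\nu$ defines the obstruction class $o(\sigma)\in H^1(C,\cE(\kappa)|_C)$.

\begin{lem}\label{modification}
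Let $\sigma$ be a nowhere vanishing section of $\cE|_{\kappa C}$, and let $\cE'$ be the $\kappa$-modification defined by $\cO_{\kappa C}\,\sigma$.
Then there is an exact sequence
\[ 0\to(\det\cE)(\kappa)|_C\to\cE'|_C\to\cO_C\to0 \]
whose extension class is $\pm\,\sigma\wedge o(\sigma)$.
\end{lem}

\begin{proof}
The image of $\cE'|_C\to\cE|_C$ is $\cO_C\,\sigma$.
The local bases above show that its kernel is the image of $\cE(\kappa)|_C$, and that $\sigma\wedge-$ identifies this image with $(\det\cE)(\kappa)|_C$.
The lifts $\sigma_\mu$ are local splittings of the sequence, and their differences represent $o(\sigma)$.
\end{proof}

\section{Syzygy bundles on Fermat curves}

This section describes the bundles on $C$ that we use.
Much of it is known in other forms (see \cite{Han,Br,BrK}). We give proofs because we need the extension classes explicitly.

Let $d\ge5$ be a prime different from $p$, and let $C\subset\mathbb P^2_k$ be the curve $x^d+y^d+z^d=0$.
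Put $t=xyz$.
Let $L$ be the line $\ell:=u+v+w=0$ in a second projective plane, and let
\[ \pi:C\to L,\qquad (u,v,w)=(x^d,y^d,z^d). \]
This is a Galois cover of degree $d^2$, ramified with index $d$ over the three points $uvw=0$ and unramified elsewhere.
For $c,N\ge0$ put
\begin{align*}
S_c&=\ker\bigl((x^c,y^c,z^c):\cO_C^{\oplus3}\to\cO_C(c)\bigr),\\
T_N&=\ker\bigl((u^N,v^N,w^N):\cO_L^{\oplus3}\to\cO_L(N)\bigr).
\end{align*}
Then $\det S_c=\cO_C(-c)$, $F^*S_c=S_{pc}$ and $\pi^*T_N=S_{dN}$.
For $i>0$ there are injective maps
\begin{align*}
\alpha_i&=\operatorname{diag}(x^i,y^i,z^i):S_{c+i}\to S_c(i),\\
\beta_i&=\operatorname{diag}(y^iz^i,x^iz^i,x^iy^i):S_c\to S_{c+i}(2i).
\end{align*}
The image of each map consists of the triples in the target whose entries are divisible by the corresponding diagonal entries.
The defining sequences show that both maps have determinant $t^i$.

\subsection{Small exponents}
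We first treat $S_a$ for $0<a<d$.
Let $\eta\in H^1(C,\cO_C(-2d))$ be the pull-back of a generator of $H^1(L,\cO_L(-2))$.

\begin{lem}\label{extension}
Let $0<a<d$.
Every extension of $\cO_C$ by $\cO_C(3a-2d)$ with class in $k^\times t^a\eta$ is isomorphic to $S_a(2a-d)$.
\end{lem}

\begin{proof}
The section $(u,v,w)$ of $T_0(1)$ gives the Euler sequence
$0\to\cO_L(-2)\to T_0(-1)\to\cO_L\to0$.
Its pull-back to $C$ has class in $k^\times\eta$.
The nowhere vanishing section $\sigma=(x^{d-a},y^{d-a},z^{d-a})$ of $S_a(d-a)$ gives
\[ 0\to\cO_C(3a-2d)\to S_a(2a-d)\to\cO_C\to0. \]
The map $\beta_a:S_0(-d)\to S_a(2a-d)$ sends $(x^d,y^d,z^d)$ to $t^a\sigma$, so it induces multiplication by $t^a$ on the subbundles.
Since $\det\beta_a=t^a$, it induces an isomorphism on the quotients.
Hence the displayed extension has class in $k^\times t^a\eta$.
\end{proof}

\begin{lem}\label{semistable}
If $0<3a<2d$, then $S_a$ is semistable.
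\end{lem}

\begin{proof}
Write $S_0=V\otimes\cO_C$, where $V\subset k^3$ consists of the triples with sum zero.
The subsheaf $E=\alpha_a(S_a(-a))\subset S_0$ has slope $-3ad/2$.
It is preserved by the Galois group of $\pi$, acting trivially on $V$.
Suppose that $E$ has a destabilizing line subbundle $E_1$.
Then $E_1$ is unique, so its saturation in $V\otimes\cO_C$ defines a map $C\to\mathbb P^1$ which factors through $\pi$.
If this map is not constant, then $\deg E_1\le-d^2<-3ad/2$.
If it is constant, then $E_1\subset\xi\otimes\cO_C$ for some non-zero $\xi\in V$.
At least two entries of $\xi$ are non-zero, so $\deg E_1\le-2ad$.
Both cases contradict the choice of $E_1$.
\end{proof}

\subsection{Large exponents}
We now study $S_c$ near a multiple $dN$ of $d$. The result depends on the parity of $N$.

A \emph{relation of type $(n_1,n_2,n_3)$ and degree $m$} is an identity
$P_1u^{n_1}+P_2v^{n_2}+P_3w^{n_3}=0$
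between forms of degree $m$ on $L$, with $(P_1,P_2,P_3)\ne0$.
The following is a case of the Mason--Stothers theorem \cite{St}.

\begin{lem}\label{mason}
Assume that $m<p$, that $m<n_i+n_j$ for $i\ne j$, and that $n_1+n_2+n_3>2m+1$.
Then there is no relation of type $(n_1,n_2,n_3)$ and degree $m$.
\end{lem}

\begin{proof}
Let $G_1,G_2,G_3$ be the three terms of a relation.
If they span a one-dimensional space, then two of them are non-zero and proportional, which forces $m\ge n_i+n_j$.
So $G_1/G_2$ is a non-constant function of degree less than $p$, and
$G_1\,\mathrm dG_2-G_2\,\mathrm dG_1$ is a non-zero section of $\omega_L(2m)$.
Up to sign, any two of the $G_i$ give the same section.
Hence it vanishes to order at least $n_i-1$ at the $i$-th point of $uvw=0$.
We obtain $n_1+n_2+n_3-3\le2m-2$, a contradiction.
\end{proof}

\begin{lem}\label{even}
Let $N\ge0$ be even with $3N<2p$, let $0<b<d$, and let $c=dN\pm b>0$.
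Then $S_c$ is isomorphic to a twist of $S_b$.
\end{lem}

\begin{proof}
We may assume that $N=2n>0$.
The bundle $T_N(n)$ has degree zero, and $H^0(T_N(n-1))=0$ by Lemma \ref{mason} with $m=3n-1$.
Hence $T_N(n)=V\otimes\cO_L$ with $V=H^0(T_N(n))$, and $S_{dN}(dn)=V\otimes\cO_C$.

The map $\alpha_b$ for $c=dN+b$, or $\beta_b$ for $c=dN-b$, identifies a twist of $S_c$ with a subsheaf of $V\otimes\cO_C$.
Since $x^b$ divides $u$, and similarly for $y$ and $z$, this subsheaf has the form
\[ E=\{s\mid \lambda_1(s)\in(x^b),\ \lambda_2(s)\in(y^b),\ \lambda_3(s)\in(z^b)\} \]
with $\lambda_j\in V^*$.
For $c=dN+b$, the form $\lambda_1$ sends $(P_1,P_2,P_3)$ to the value of $P_1$ at $u=0$.
For $c=dN-b$, it sends $(P_1,P_2,P_3)$ to the value of $P_2$ at $u=0$; here $P_2$ vanishes at this point if and only if $P_3$ does.
The forms $\lambda_2$ and $\lambda_3$ are defined in the same way.

Suppose that a non-zero element of $V$ is killed by $\lambda_1$ and $\lambda_2$.
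In the first case it is a relation of type $(N+1,N+1,N)$ and degree $3n$.
In the second case, division by $uv$ gives a relation of type $(N-1,N-1,N)$ and degree $3n-2$.
Lemma \ref{mason} excludes both.
By symmetry, any two of the $\lambda_j$ form a basis of $V^*$, and after rescaling we have $\lambda_1+\lambda_2+\lambda_3=0$.
Then $(\lambda_1,\lambda_2,\lambda_3)$ identifies $V\otimes\cO_C$ with $S_0$, and $E$ with $\alpha_b(S_b(-b))$.
\end{proof}

\begin{lem}\label{odd}
Let $N=2n+1>0$ with $3N<2p$.
There are forms $P_1,P_2,P_3$ of degree $n$ and $W$ of degree $3n$ in $k[u,v,w]$ such that
\[ P_1u^N+P_2v^N+P_3w^N=\ell W \]
and the following hold.
\begin{enumerate}
\item The section $s=(P_1,P_2,P_3)$ of $T_N(n)$ vanishes nowhere, and no $P_j$ vanishes at a point of $L$ where $uvw=0$.
\item Let $\partial:H^0(\cO_L(3n))\to H^1(T_N(n-1))$ be the connecting map of the defining sequence. Then $s\wedge\partial W$ generates $H^1(\cO_L(-2))$.
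\end{enumerate}
\end{lem}

\begin{proof}
Note that $N\le3n+1<p$.
The bundle $T_N(n)$ has degree $-1$, and $H^0(T_N(n-1))=0$ by Lemma \ref{mason} with $m=3n$.
Hence $T_N(n)\cong\cO_L\oplus\cO_L(-1)$.
Let $s$ span $H^0(T_N(n))$, and lift its entries to forms $P_j$. This defines $W$.

(1) The splitting shows that $s$ vanishes nowhere.
If $P_1$ vanishes at $u=0$, then $s$ is a relation of type $(N+1,N,N)$ and degree $3n+1$.
If one of $P_2,P_3$ vanishes there, then both do, and division by $u$ gives a relation of type $(N-1,N,N)$ and degree $3n$.
Lemma \ref{mason} excludes both. The other two points are symmetric.

(2) The surjection $s\wedge-:T_N(n-1)\to\cO_L(-2)$ has kernel $\cO_L(-1)$, so it is an isomorphism on $H^1$.
Suppose that $\partial W=0$.
Then $W\equiv Q_1u^N+Q_2v^N+Q_3w^N\pmod\ell$ for some forms $Q_j$.
After replacing $P_j$ by $P_j-\ell Q_j$, we have
\[ P_1u^N+P_2v^N+P_3w^N\in(\ell^2). \]
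Apply the derivation $D=u\,\partial/\partial u$.
We find that $(DP_1+NP_1,DP_2,DP_3)$ is a section of $T_N(n)$, so it equals $\lambda s$ for some $\lambda\in k$.
At the point $u=0$ this gives $NP_1=\lambda P_1$ and $0=\lambda P_2$.
By (1) we get $N=0$ in $k$, which contradicts $0<N<p$.
\end{proof}

\section{Construction of wild covers}

We now deform the cone over $C$ and construct representations of its local fundamental group.
In Sections 4 and 5 we fix a prime $d\ge5$ and an integer $A$ with $d<3A<2d$, and we put
\[ \kappa=3A-d,\qquad R=k[[x,y,z]]/(x^d+y^d+z^d+t^A). \]
We assume that
\begin{equation}\label{bound}
p>\kappa d+1.
\end{equation}
In particular $p>\kappa+d$.
We use the notation $Y,C,U$ of Section 2, and put
\[ \cS_c=\ker\bigl((x^c,y^c,z^c):\cO_Y^{\oplus3}\to\cO_Y(c)\bigr). \]
Then $\cS_c|_C=S_c$ and $F^*\cS_c=\cS_{pc}$.
The maps $\alpha_i$ and $\beta_i$ are defined on $Y$ by the same matrices.

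\begin{prop}\label{fold}
Let $N>0$ be odd with $3N<2p$, let $0<3i<d$, and let $c=dN\pm i$.
\begin{enumerate}
\item $S_c$ is not semistable.
\item $\cS_c$ has a $\kappa$-modification whose restriction to $C$ is a twist of $S_{A+i}$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{odd}, and substitute $(u,v,w)=(x^d,y^d,z^d)$.
In $R$ we have $\ell=-t^A$.
So the section $\tilde s=(P_1,P_2,P_3)$ of $\cO_Y(dn)^{\oplus3}$ maps to $-t^AW$ in $\cO_Y(dn+dN)$.
This element lies in the subsheaf $\cO_Y(dn+dN+\kappa)$, because $3A+3dn=dn+dN+\kappa$.
Hence $\tilde s$ defines a section of $\cS_{dN}(dn)|_{\kappa C}$.
It has local lifts $\tilde s+g_\mu$, where $g_\mu$ is a local section of $\cO_Y(dn+\kappa)^{\oplus3}$ mapping to $t^AW$.
Therefore
\[ o(\tilde s)=\pm\,t^A\pi^*(\partial W). \]

Put $(\iota,j)=(\alpha_i,dn+i)$ if $c=dN-i$, and $(\iota,j)=(\beta_i,dn+2i)$ if $c=dN+i$.
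In both cases we have a map
\[ \iota:\cS_{dN}(dn)\to\cE:=\cS_c(j),\qquad \det\iota=t^i,\qquad \det\cE=\cO_Y(3i-d). \]
The section $\sigma=\iota(\tilde s)$ of $\cE|_{\kappa C}$ vanishes nowhere, by Lemma \ref{odd}(1).
Indeed, $\iota$ is invertible at the points of $C$ where $t\ne0$, and at the other points one of its diagonal entries is non-zero.
Since $\deg\cE<0$, this proves (1).

By Lemma \ref{modification}, the $\kappa$-modification defined by $\sigma$ restricts on $C$ to an extension of $\cO_C$ by
$\cO_C(3i-d+\kappa)=\cO_C(3(A+i)-2d)$.
Up to sign, its class is
\[ \iota(\tilde s)\wedge\iota(o(\tilde s))=\pm\,t^{A+i}\pi^*(s\wedge\partial W), \]
which lies in $k^\times t^{A+i}\eta$ by Lemma \ref{odd}(2).
Since $A+i<d$, Lemma \ref{extension} gives (2).
\end{proof}

The following map records the effect of a Frobenius pull-back, followed by a modification when one is needed.

\begin{defn}
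Let $I=\{a\in\mathbb Z\mid 0<3a<2d\}$.
For $a\in I$, let $b$ be the integer with $0<b<d$ and $pa\equiv\pm b\pmod{2d}$, and put
\[
\Phi(a)=\begin{cases} b&\text{if } 3b<2d,\\ A+d-b&\text{if } 3b>2d.\end{cases}
\]
In the second case we call $a$ \emph{critical}.
A \emph{critical cycle of length $e$} is a family $(a_r)_{r\in\mathbb Z/e}$ of elements of $I$ such that $\Phi(a_r)=a_{r+1}$ for all $r$ and at least one $a_r$ is critical.
\end{defn}

\begin{prop}\label{step}
Let $a\in I$ and assume that $\Phi(a)\in I$.
There is a bundle $\cM_a$ on $Y$ with $\cM_a|_C\cong S_{\Phi(a)}$ and $\cM_a|_U\cong\cS_{pa}|_U$ such that the following hold for every bundle $\cE$ on $Y$ with $\cE|_C\cong S_a$.
\begin{enumerate}
\item If $a$ is not critical, then $F^*\cE$ is isomorphic to a twist of $\cM_a$.
\item If $a$ is critical, then $F^*S_a$ is not semistable, and some $\kappa$-modification of $F^*\cE$ is isomorphic to a twist of $\cM_a$.
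\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $a$ is not critical.
Then $pa=dN\pm b$ with $N$ even.
From $3a<2d$ and $3b<2d$ we get $3N<2p+2$.
Since $3N$ is even and $p\ne3$, it follows that $3N<2p$.
Put $\cS'=\cS_{pa}$.
By Lemma \ref{even}, $\cS'|_C$ is a twist of $S_{\Phi(a)}$.

Suppose that $a$ is critical.
Then $pa=dN\pm i$ with $N$ odd and $i=d-b$, so $0<3i<d$.
We get $3N<2p+1$, and hence $3N<2p$.
By Proposition \ref{fold}, $F^*S_a=S_{pa}$ is not semistable, and $\cS_{pa}$ has a $\kappa$-modification $\cS'$ such that $\cS'|_C$ is a twist of $S_{A+i}=S_{\Phi(a)}$.

In both cases let $\cM_a$ be the twist of $\cS'$ which restricts to $S_{\Phi(a)}$.
The Frobenius morphism of $pC$ factors through $C$.
So an isomorphism $\cE|_C\cong\cS_a|_C$ induces
\[ (F^*\cE)|_{pC}\cong\cS_{pa}|_{pC}. \]
Let $\cE'\subset F^*\cE$ be the subsheaf corresponding to $\cS'$.
It is $F^*\cE$ in the first case and a $\kappa$-modification of $F^*\cE$ in the second.
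Since $(F^*\cE)(p)\subset\cE'(p-\kappa)$, and likewise for $\cS'$, the bundles $\cE'$ and $\cS'$ are isomorphic on $(p-\kappa)C$.
Now $p-\kappa>d$, and $\cS'|_C$ is semistable by Lemma \ref{semistable}.
Hence $\cE'\cong\cS'$ by Lemma \ref{determinacy}.
\end{proof}

\begin{thm}\label{representation}
Assume that there is a critical cycle of length $e$, and put $q=p^e$.
Then there is a representation $\rho:\pi_1(U)\to\SL_2(\FF_q)$ with the following properties.
\begin{enumerate}
\item $V_\rho\cong\cS_c|_U$ for some $c$.
\item The Galois cover defined by $\ker\rho$ is wild.
\item $\rho$ is absolutely irreducible.
\item If $e=1$, then $\rho$ is surjective.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(a_r)$ be the cycle, numbered so that $a_0$ is critical, and put $\cE_r=\cM_{a_{r-1}}$.
Then $\cE_r|_C\cong S_{a_r}$ is semistable, and $F^*(\cE_0|_C)$ is not.
By Proposition \ref{step}, a twist of $\cE_{r+1}$ is isomorphic to a subsheaf $\cE_r'\subset F^*\cE_r$ which is either $F^*\cE_r$ or a $\kappa$-modification of it.
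We fix these isomorphisms.
Over $U$ they give $F^*\cE_r|_U\cong\cE_{r+1}|_U$, and so $F^{e*}\cE_0|_U\cong\cE_0|_U$.
Let $\rho$ be the representation given by Theorem \ref{katz}.
Since $\det\cE_0|_U$ is trivial, $\det\rho=1$ by Lemma \ref{bundle determines}.
Property (1) holds with $c=pa_{-1}$, and (2) follows from Lemma \ref{tame semistable}.

(3) By (2), the image of $\rho$ contains an element of order $p$.
Such an element preserves exactly one line in $k^2$, and this line is defined over $\FF_q$.
So if $\rho\otimes k$ is reducible, then $\rho$ has a subrepresentation of rank one.
It gives line subbundles of the $\cE_r|_U$, for $r\in\mathbb Z/e$, which correspond under the isomorphisms $F^*\cE_r|_U\cong\cE_{r+1}|_U$.
Extend them to saturated subsheaves $\cN_r\subset\cE_r$.
These are invertible, and the maps $\cN_r\to\cE_r$ vanish at only finitely many points.
By semistability, the integers
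\[ \delta_r=\deg\cE_r-2\deg\cN_r \]
are non-negative. They do not change when both sheaves are twisted.

The subsheaf $F^*\cN_r\subset F^*\cE_r$ is again saturated.
If $\cE'_r=F^*\cE_r$, then $\delta_{r+1}=p\delta_r$.
Otherwise $F^*\cN_r\cap\cE_r'=(F^*\cN_r)(j)$ for some $0\le j\le\kappa$, and
\[ \delta_{r+1}=p\delta_r+\kappa d-2jd\ge p\delta_r-\kappa d. \]
Taking $r$ with $\delta_r$ maximal, we get $(p-1)\delta_r\le\kappa d$.
By \eqref{bound}, all $\delta_r$ are zero.
Hence the semistable bundle $\cE_0|_C$ is an extension of two line bundles of the same degree.
Then $F^*(\cE_0|_C)$ is semistable, a contradiction.

(4) By (2) and (3), the image contains two elements of order $p$ with different fixed lines.
Two such elements generate $\SL_2(\FF_p)$.
\end{proof}

\section{Comparison with the link}

The link of $x^d+y^d+z^d+t^A=0$ is a circle bundle over a curve of high genus, so its fundamental group has many finite quotients.
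In this section we pass to a quotient singularity whose link has few of them.

Let $m$ be a positive divisor of $\kappa$, and consider the groups of diagonal matrices
\[ H_1=\{\operatorname{diag}(\zeta_1,\zeta_2,\zeta_3)\mid\zeta_j^d=1,\ \zeta_1\zeta_2\zeta_3=1\},\qquad H=H_1\times\mu_m, \]
where $\mu_m$ acts by scalars.
The order of $H$ is prime to $p$.
The group $H$ acts on $R$ and on the completed cone
\[ R_0=k[[x,y,z]]/(x^d+y^d+z^d), \]
and $H_1$ maps isomorphically onto the Galois group of $\pi:C\to L$.

The action is free on both punctured spectra.
Indeed, at each point at least two of $x,y,z$ are non-zero.
If $\lambda\in\mu_m$ and $\zeta\in H_1$ satisfy, say, $\lambda\zeta_1=\lambda\zeta_2=1$, then $\lambda=1$ because $m$ is prime to $d$, and then $\zeta=1$.

We may regard $H$ as a diagonalizable group scheme over $\mathbb Z$, and then taking invariants commutes with base change.
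So $R^H$ and $R_0^H$ are the reductions of normal surface singularities $X$ and $X_0$ defined over $\mathbb Q$.

\subsection{Covers of the link}
We begin with the topology.

\begin{lem}\label{link}
The singularities $X$ and $X_0$ have the same link $M$.
Every finite quotient of $\pi_1(M)$ of order prime to $d$ is cyclic.
\end{lem}

\begin{proof}
Work over $\mathbb C$.
For both equations, an $H$-equivariant tubular neighborhood of $C$ in the blow-up identifies the link of the quotient with $\Sigma/H$, where $\Sigma$ is the unit circle bundle of $\cO_C(-1)$.
The circle action makes $\Sigma/H$ a Seifert manifold over $C/H=L$ with three exceptional fibers of multiplicity $d$.
Thus $\pi_1(M)$ has a central cyclic subgroup $Z$ with quotient
\[ \langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1^d=\gamma_2^d=\gamma_3^d=\gamma_1\gamma_2\gamma_3=1\rangle. \]
This group has no non-trivial finite quotient of order prime to $d$.
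So a finite quotient of $\pi_1(M)$ of order prime to $d$ is equal to the image of $Z$.
\end{proof}

\subsection{Covers in the graded case}
For $R_0^H$ the same conclusion holds in characteristic $p$.
This is presumably known (compare \cite{CS}), and we include a proof.

\begin{lem}\label{graded}
Every connected Galois \'etale cover of the punctured spectrum $U_0$ of $R_0$ is tame.
Every finite quotient of $\ploc(R_0^H)$ of order prime to $d$ is cyclic.
\end{lem}

\begin{proof}
Let $U'\to U_0$ be such a cover, with group $G$, and put $R'=H^0(U',\cO_{U'})$.
For each $n$, the scalar action of the infinitesimal group $\mu_{p^n}$ on $U_0$ lifts uniquely to $U'$, and the lift commutes with $G$.
So $R'$ has compatible $G$-stable gradings by $\mathbb Z/p^n$.
Call $r\in R'$ homogeneous of weight $\chi\in\mathbb Z_p$ if it has degree $\chi\bmod p^n$ for every $n$.
The finite-dimensional quotients $R'/\mathfrak m^jR'$ are $\mathbb Z_p$-graded.
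By lifting a homogeneous basis of $R'/\mathfrak mR'$ through these quotients, we see that $R'$ is generated over $R_0$ by homogeneous elements.

Let $\nu$ be an extension of the valuation $\operatorname{ord}_C$ to $R'$, and let $r\ne0$ be homogeneous of weight $\chi$.
The $j$-th elementary symmetric function of the elements $gr$, $g\in G$, lies in $R_0$ and has weight $j\chi$.
So it is zero or a form of degree $j\chi$, and it is non-zero for $j=|G|$.
Hence $\chi\in\mathbb Q$, and the Newton polygon gives $\nu(r)=\chi$.
If $g$ is in the wild inertia group of $\nu$, then $\nu(gr-r)>\nu(r)$.
Since $gr-r$ has weight $\chi$, it must be zero.
Therefore $g=1$, and the cover is tame.

For the second assertion, it suffices to consider quotients of the group $\tilde G$ of a Galois cover $U'\to U_0/H$ which dominates $U_0$.
Let $C'$ be as in Lemma \ref{abhyankar}.
The kernel $Z$ of the action of $\tilde G$ on $C'$ is an inertia group of order prime to $p$, so it is cyclic.
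The quotient $\tilde G/Z$ is the Galois group of $C'\to L$, whose ramification indices are $1$ and $d$.
Since $L$ is simply connected, $\tilde G/Z$ is generated by elements of order $d$.
We conclude as in Lemma \ref{link}.
\end{proof}

\subsection{Descent of the representation}
Finally we descend $\rho$ to $R^H$, up to scalars.

\begin{thm}\label{descent}
Assume that there is a critical cycle of length $e$, and that $q=p^e$ satisfies $q\not\equiv\pm1\pmod d$.
Then $\ploc(R^H)$ has a quotient $\Gamma\subset\PGL_2(\FF_q)$ which is a quotient neither of $\pi_1(M)$ nor of $\ploc(R_0^H)$.
If $e=1$, then $\Gamma$ contains $\PSL_2(\FF_p)$, with equality when $m$ is odd.
\end{thm}

\begin{proof}
There is an exact sequence
\[ 1\to\pi_1(U)\to\ploc(R^H)\to H\to1. \]
Let $\rho$ be as in Theorem \ref{representation}, and let $g\in\ploc(R^H)$.
The bundle associated with the conjugate representation $\gamma\mapsto\rho(g\gamma g^{-1})$ is the pull-back of $V_\rho\cong\cS_c|_U$ by an element of $H$.
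Since $H$ acts diagonally, this pull-back is isomorphic to $V_\rho$.
By Lemma \ref{bundle determines}, the two representations are isomorphic over $k$.
They are absolutely irreducible, so the space of intertwining maps over $\FF_q$ has dimension one.
Thus there is a unique $\bar\rho(g)\in\PGL_2(\FF_q)$ such that
\[ \rho(g\gamma g^{-1})=\bar\rho(g)\rho(\gamma)\bar\rho(g)^{-1}\quad\text{for all }\gamma\in\pi_1(U). \]
By uniqueness, $\bar\rho$ is a homomorphism which extends the projectivization of $\rho$.
Let $\Gamma$ be its image.

The group $\Gamma$ is not cyclic, since otherwise the image of $\rho$ would be abelian.
Its order divides $q(q^2-1)$, which is prime to $d$.
So the first assertion follows from Lemmas \ref{link} and \ref{graded}.
If $e=1$, then $\bar\rho(\pi_1(U))=\PSL_2(\FF_p)$.
The index of this subgroup in $\Gamma$ divides both $2$ and $|H|=d^2m$.
\end{proof}

\section{Proofs of the main theorems}

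It remains to choose $d$, $A$ and $m$, and to find critical cycles.

\begin{proof}[Proof of Theorem \ref{main1}]
Take $d=7$, $A=3$ and $m=1$.
Then $\kappa=2$ and $I=\{1,2,3,4\}$, and \eqref{bound} holds for $p\ge17$.
The invariants of $H$ in the polynomial ring are generated by $u,v,w,t$, with the relation $uvw=t^7$.
Eliminating $w$ by means of $u+v+w+ct^3=0$ gives
\[ uv(u+v+ct^3)+t^7=0. \]
So $X$ and $X_0$ are the singularities $X_1$ and $X_0$ of the statement.

\vskip.2truecm
\noindent
{\bf Case 1.} Suppose that $p\equiv\pm2\pmod7$.
Then $4p\equiv\pm6\pmod{14}$.
So $4$ is critical and $\Phi(4)=3+7-6=4$.
This is a critical cycle of length $1$, and Theorem \ref{descent} applies with $\Gamma=\PSL_2(\FF_p)$.

\vskip.2truecm
\noindent
{\bf Case 2.} Suppose that $p\equiv\pm3\pmod7$.
Then $4p\equiv\pm2$ and $2p\equiv\pm6\pmod{14}$.
So $\Phi(4)=2$, the element $2$ is critical, and $\Phi(2)=4$.
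This is a critical cycle of length $2$.
Since $p^2\equiv2\pmod7$, Theorem \ref{descent} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $d=13$, $A=7$ and $m=\kappa=8$.
Then $I=\{1,\dots,8\}$, and \eqref{bound} reads $p>105$.
If $p\equiv\pm5\pmod{13}$, then $8p\equiv\pm12\pmod{26}$.
So $8$ is critical and $\Phi(8)=7+13-12=8$.
The assertions on the groups follow from Theorem \ref{descent} and Lemma \ref{link}.

We show that $X$ is rational. Work over $\mathbb C$.
The surface $Y/H$ has only quotient singularities, so it suffices to prove that $H^1(Y,\cO_Y)^H=0$.
By the theorem on formal functions, this holds if $H^1(C,\cO_C(j))^H=0$ for all $j\ge0$.
As a representation of $H_1$, the space $H^1(C,\cO_C(j))$ is isomorphic to $H^2(\mathbb P^2,\cO(j-13))$, which has the basis
\[ x^{-n_1}y^{-n_2}z^{-n_3}\qquad(n_1,n_2,n_3\ge1,\ \ n_1+n_2+n_3=13-j). \]
Such a monomial is $H_1$-invariant only if the $n_i$ are congruent modulo $13$, and hence equal.
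So there are $H_1$-invariants only for $j=1,4,7,10$.
The group $\mu_8$ acts on $H^1(C,\cO_C(j))$ with weight $j$, and none of these four numbers is divisible by $8$.
\end{proof}

\begin{rem}
The reductions of the singularity in Theorem \ref{main2} are $F$-rational for large $p$, by \cite{Ha,MS}.
The wild cover of Theorem \ref{representation}, composed with $U\to U/H$, is wildly ramified along the image of $C$.
So the tameness of covers of strongly $F$-regular singularities proved in \cite{CRST} does not extend to $F$-rational singularities, even when the characteristic is large compared with the resolution graph.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $d\ge11$ be a prime with $d\equiv2\pmod3$, and put $A=(d+1)/3$.
Then $\kappa=1$ and $I=\{1,\dots,2A-1\}$.
Let $p>d+1$.
If $3b>2d$, then $b\ge2A$, so $A+d-b\le2A-1$.
Hence $\Phi$ maps $I$ to itself, and it has a cycle $(a_r)$.

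Assume that $p$ generates the group $(\mathbb Z/d)^\times/\{\pm1\}$.
Then the numbers $\pm p^ra_0$ run through all classes modulo $2d$ which are prime to $d$ and have the same parity as $a_0$.
One of these classes is $d-1$ or $d-2$, and neither of these numbers lies in $I$.
If no $a_r$ were critical, we would have $p^ra_0\equiv\pm a_r\pmod{2d}$ with $a_r\in I$ for every $r$, which is impossible.
So the cycle is critical, and Theorem \ref{representation} gives a wild cover.

By Dirichlet's theorem, the primes $p$ as above have density $\varphi(n)/n$, where $n=(d-1)/2$ and $\varphi$ is Euler's function.
Let $B\ge3$, and let $Q$ be twice the product of the primes up to $B$.
By Linnik's theorem \cite{Li}, there is a prime $d\equiv-1\pmod Q$ with $\log d=O(\log Q)=O(B)$.
Then $d\equiv11\pmod{12}$.
All prime factors of $n$ exceed $B$, so there are at most $\log d/\log B$ of them.
Therefore
\[ \frac{\varphi(n)}{n}\ge1-\frac{\log d}{B\log B}=1-O\Bigl(\frac1{\log B}\Bigr), \]
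which is greater than $1-\varepsilon$ for large $B$.
\end{proof}

\begin{rem}
If $p\equiv\pm1\pmod d$, then $\Phi$ is the identity and no element is critical.
We do not know whether there is a normal surface singularity over $\mathbb Q$ for which Question \ref{question}(1) or (2) fails for every sufficiently large $p$.
\end{rem}

\end{document}
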